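# A short proof of the Crabbe–Saccon theorem on ranks of indecomposable Cohen–Macaulay modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a one-dimensional analytically unramified local ring with a branch of infinite Cohen–Macaulay type. Crabbe and Saccon proved that $R$ has an indecomposable maximal Cohen–Macaulay module of every nonzero rank that is largest on that branch, and has $|k|$ such modules if the residue field $k$ is infinite. We give a short proof. Nakayama's lemma reduces the theorem to one branch. A single argument, valid over every field, then replaces the five indecomposability computations of the original proof. The method also gives a wider range of ranks.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a one-dimensional commutative Noetherian local ring with reduced completion. Its minimal primes are $P_1,\dots,P_s$, and $R_i=R/P_i$. A *maximal Cohen–Macaulay* (MCM) module is a nonzero finitely generated torsion-free module $M$. Its *rank* is the tuple of the numbers $\dim_{R_{P_i}}M_{P_i}$. A ring has *infinite CM type* if it has infinitely many indecomposable MCM modules up to isomorphism.

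We write $\mu$ for the minimal number of generators of a module, a bar for integral closure, and $X^n$ for the columns of length $n$ with entries in $X$. Unadorned dimensions are over $k$.

**Theorem** (Crabbe–Saccon [CS]). *Suppose $R_1$ has infinite CM type. Let $r_1\ge1$, and let $0\le r_i\le r_1$ for all $i$.*

1. *There is an indecomposable MCM $R$-module of rank $(r_1,\dots,r_s)$.*
2. *If $k$ is infinite, there are exactly $|k|$ isomorphism classes of such modules.*

### Earlier proofs

For constant rank, part 1 is due to Wiegand [W1], building on Drozd–Roĭter [DR] and Dade [Da]. The $|k|$ modules of constant rank were constructed by Karr and Wiegand [KW]. Wiegand [W3, Lemma 2.2] obtained non-constant ranks under an extra hypothesis.

The simplest proofs I know are that of [CS] and, for constant rank, that of [LW1, Chapters 3–4], which is outlined in [LW2, §2]. Both pass through the conductor square and the theory of Artinian pairs to a finite-dimensional algebra. They then solve matrix equations for endomorphisms, case by case according to the structure and characteristic of that algebra. In [CS] there are two constructions and five cases, and all $s$ branches are carried through each case.

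### What is new

- **The other branches are removed at the start.** Lemma 1 extends any indecomposable MCM module from one branch to $R$.
- **Indecomposability over that branch is proved once.** Lemma 2 inspects the first nonzero column of an endomorphism. It solves no matrix equation, and it covers characteristic 2, inseparable residue extensions and $k=\mathbb F_2$ along with everything else.
- **The remaining work is in rank one.** Case distinctions arise only in choosing a suitable line or plane, independently of the rank. The failure of either Drozd–Roĭter condition enters through the same inequality, (1) below.

We also prove the upper bound in part 2, which is left implicit in [CS]. Section 6 extends the theorem to $r_i\le\max\{2,\mu(\overline{R_1})-2\}\,r_1$. I recall that the range $r_i\le 2r_1$ appears in Saccon's thesis [Sa]. I have not checked this against the text, and I claim no novelty for that range.

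Several ingredients are classical. Building modules as preimages of subspaces goes back to [DR] and [W1], and the subspaces in Lemma 2 generalize theirs. The idea of taking iterated self-extensions of a brick comes from Ringel [Ri], and (1) is the usual Tits-form dimension count. The plane used over $\mathbb F_2$ in Lemma 3 is a version of Dade's configuration.

### What is quoted

Beyond elementary commutative algebra, we use two facts.

**(F1)** The ring $\overline R=\prod_i\overline{R_i}$ is a finitely generated $R$-module. Each $\overline{R_i}$ is a semilocal Dedekind domain, hence a principal ideal domain. See [LW1, Chapter 4].

**(F2)** A one-dimensional Noetherian local domain $(S,\mathfrak m)$ with $\mu(\overline S)\le3$ and $\mu\big((S+\mathfrak m\overline S)/S\big)\le1$ has finite CM type. This is due to [DR, GR, W1, W2, Ci]; see [LW2, Theorem 2.1].

The finiteness theorem (F2) is used once, exactly as in [CS], to turn the hypothesis into a numerical condition. No result on the existence of indecomposable modules or on Artinian pairs is quoted.

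## 2. Reduction to one branch

**Lemma 1.** *Let $N$ be an indecomposable MCM $R_1$-module of rank $r_1$, and let $0\le r_2,\dots,r_s\le\mu(N)$. There is an indecomposable MCM $R$-module $M$ of rank $(r_1,\dots,r_s)$ whose image in $M_{P_1}$ is isomorphic to $N$. In particular, $M$ determines $N$ up to isomorphism.*

*Proof.* Let $F=R^{\mu(N)}$. Choose surjections $F\to N$ and $F\to R_i^{r_i}$ for $i\ge2$. Let $M$ be the image of the resulting map
$$F\longrightarrow N\oplus R_2^{r_2}\oplus\dots\oplus R_s^{r_s}.$$
Then $M$ is torsion-free and projects onto each summand. Localizing at $P_i$ kills all summands but the $i$th. Hence $M$ has the required rank, and the projection $p\colon M\to N$ identifies $N$ with the image of $M$ in $M_{P_1}$. The kernel of $F\to N$ lies in $\mathfrak mF$, so $\ker p\subseteq\mathfrak mM$.

Suppose $M=M'\oplus M''$. Then $N$ is the direct sum of the images of $M'$ and $M''$ in $M_{P_1}$. One of these images is zero, say that of $M''$. Thus $M''\subseteq\ker p\subseteq\mathfrak mM$, and Nakayama's lemma gives $M=M'$. ∎

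## 3. The indecomposability argument

Let $D$ be a finite-dimensional commutative $k$-algebra, and let $W$ be a finite-dimensional $D$-module. For $k$-subspaces $U,U'\subseteq W$, put
$$(U':U)=\{c\in D: cU\subseteq U'\}.$$
Call a nonzero subspace $U$ a *brick* if the subalgebra $(U:U)$ of $D$ is a field. We will use bricks that satisfy
$$\dim U\cdot\dim(W/U)\ \ge\ \dim D. \tag{1}$$

**Lemma 2.** *Fix $n\ge1$. To each brick $U$ satisfying (1) one can attach a subspace $V_U\subseteq W^n$, of dimension $n\dim U$, with the following properties.*

(a) *If a nonzero matrix in $M_n(D)$ maps $V_U$ into $V_{U'}$, then $(U':U)\ne0$.*

(b) *The only idempotents in $M_n(D)$ that map $V_U$ into itself are $0$ and $1$.*

(c) *If $W=D$, then $DV_U=D^n$.*

*Proof.* Multiplication defines a linear map $D\to\operatorname{Hom}_k(U,W/U)$. It kills $1$, so by (1) it is not surjective. Hence there is a linear map $f\colon U\to W$ such that
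$$\text{no }g\in D\text{ satisfies }f(u)\equiv gu \pmod U\text{ for all }u\in U. \tag{2}$$
Define
$$V_U=\big\{\big(u_1+f(u_2),\ \dots,\ u_{n-1}+f(u_n),\ u_n\big): u_1,\dots,u_n\in U\big\}.$$
This space has dimension $n\dim U$. It is spanned by the vectors $ue_j+f(u)e_{j-1}$ with $u\in U$, where $e_1,\dots,e_n$ are the standard columns and $e_0=0$.

Suppose $v\in V_U$ has $v_i=0$ for all $i>m$. Then $u_i=0$ for all $i>m$, and therefore
$$v_m\in U,\qquad\text{and}\qquad v_{m-1}\equiv f(v_m)\pmod U\ \text{ if }m>1. \tag{3}$$

(a) Let $\varphi\ne0$ map $V_U$ into $V_{U'}$. Let $w=\varphi e_j$ be its first nonzero column, and let $c=w_m$ be the last nonzero entry of $w$. Since $\varphi e_{j-1}=0$, for each $u\in U$ we have
$$(w_1u,\dots,w_mu,0,\dots,0)=\varphi\big(ue_j+f(u)e_{j-1}\big)\in V_{U'}.$$
By (3), applied to $V_{U'}$, we get $cU\subseteq U'$.

(b) Continue with $U'=U$. Now $c$ is invertible in the field $(U:U)$. If $m>1$, then (3) gives $f(cu)\equiv w_{m-1}u \pmod U$ for all $u\in U$. Replacing $u$ by $c^{-1}u$ contradicts (2). So $m=1$ and $w=ce_1$.

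Thus *every nonzero matrix $\varphi$ preserving $V_U$ has $e_1\in\varphi(D^n)$*. If $\varphi$ is idempotent, then $1-\varphi$ also preserves $V_U$, and $\varphi(D^n)\cap(1-\varphi)(D^n)=0$. Hence $\varphi=0$ or $1-\varphi=0$.

(c) The annihilator of $U$ is a proper ideal of the field $(U:U)$, so it is zero. Every proper ideal of an Artinian ring has nonzero annihilator, so $DU=D$. Using the spanning vectors above, induction on $j$ gives $De_j\subseteq DV_U$. ∎

## 4. Planes that are bricks

**Lemma 3.** *Let $D$ be a principal ideal $k$-algebra of finite dimension $d\ge4$, and take $W=D$. Then $D$ contains a two-dimensional brick. If $k$ is infinite, there is a set of $|k|$ two-dimensional bricks such that, for each member $U$, at most one other member $U'$ has $(U':U)\ne0$.*

*Proof.* Call $a\in D$ *split* if $(a-\alpha)(a-\beta)=0$ for some $\alpha,\beta\in k$. If $a$ is not split, then the plane $U=k+ka$ is a brick. Indeed, $k\subseteq(U:U)\subseteq U$ because $1\in U$. If $(U:U)=U$, then the minimal polynomial of $a$ is an irreducible quadratic, and $U$ is a field.

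*Existence.* It remains to treat the case where every element is split. Then every residue field of $D$ is $k$, and every nilpotent element has square zero. So each local factor of $D$ is $k$ or $k[z]/(z^2)$, and there are at least two factors. The second kind cannot occur, since $(z,1,\dots,1)$ would have minimal polynomial $X^2(X-1)$. Thus $D=k^d$. Also $k=\mathbb F_2$, since an element with three distinct coordinates is not split. Take
$$U=\{(x,\,y,\,x+y,\,\dots,\,x+y):x,y\in k\}.$$
If $cU\subseteq U$, then $c_i(x+y)=c_1x+c_2y$ for all $x,y$ and all $i\ge3$. Hence $(U:U)=k$.

*The family.* Let $k$ be infinite. By the preceding paragraph there is a non-split element $a$. Choose $b\notin k+ka+ka^2$, and put $L=k+ka+kb$. Then *$L$ is not a ring*. Otherwise the choice of $b$ would force $a^2\in k+ka$, and the three-dimensional space $L$ would be a vector space over the quadratic field $k+ka$.

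For $t\in k$, put $a_t=a+tb$ and $U_t=k+ka_t$. These planes are distinct, and any two of them span $L$. Discard the following values of $t$.

- Those for which $U_t=k+kz$ with $z^2=z$. There are finitely many, because $D$ has finitely many idempotents.
- Those for which $U_t=k+kz$ with $z^2=0$. There is at most one. Indeed, $z^2=z'^2=0$ implies $zz'=0$, because in each local factor one of $z,z'$ divides the other. Two such values would therefore make $L$ a ring.
- Those for which $a_tL\subseteq L$. Again two such values would make $L$ a ring.

There remain $|k|$ values of $t$. For each of them $a_t$ is not split, since a split $a_t$ falls under one of the first two items. So $U_t$ is a brick.

Fix a remaining $t$, and suppose $0\ne c\in(U_u:U_t)$ with $u\ne t$. Then $c=c\cdot1\in U_u$, and $c\notin k$ because $U_t\ne U_u$. Hence $U_u=k+kc$ and
$$a_tU_u=ka_t+kca_t\subseteq L.$$
If this held for two values of $u$, we would have $a_tL\subseteq L$, which was excluded. ∎

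## 5. Proof of the theorem

Put $S=R_1$ and $n=r_1$, and let $K$ be the fraction field of $S$. Write $\mathfrak m$ also for the maximal ideal of $S$, and put $J=\mathfrak m\overline S$. Then $S\cap J=\mathfrak m$. By (F2), one of the following holds.

- **Case I:** $\mu(\overline S)\ge4$. Put $C=B=\overline S$.
- **Case II:** $\mu(\overline S)\le 3$ and $\mu((S+J)/S)\ge2$. Put $C=S+J$ and $B=J$.

In both cases $C$ is a ring between $S$ and $\overline S$, and $J$ and $B$ are ideals of $C$ with $JB\subseteq\mathfrak mC\subseteq B$. Hence
$$W=B/\mathfrak mC\quad\text{is a module over the $k$-algebra}\quad D=C/J.$$
Both are finite-dimensional by (F1).

**Step 1: bricks.** In Case I, $W=D=\overline S/\mathfrak m\overline S$ is a principal ideal algebra of dimension $d\ge4$. Take the planes given by Lemma 3. They satisfy (1), because $2(d-2)\ge d$.

In Case II, $D=k$. Since $(S+J)/S\cong J/\mathfrak m$, the space $W=J/(\mathfrak m+\mathfrak mJ)$ has dimension $\mu((S+J)/S)\ge2$. Take all lines in $W$. They are bricks satisfying (1), and distinct lines have $(U':U)=0$.

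**Step 2: modules over $S$.** For each of these bricks $U$, let $\widetilde V_U\subseteq B^n$ be the preimage of $V_U\subseteq W^n$. Put
$$N_U=\widetilde V_U\ \text{ in Case I},\qquad N_U=S^n+\widetilde V_U\ \text{ in Case II}.$$
This is an $S$-submodule of $C^n$, and
$$CN_U=C^n,\qquad N_U\cap B^n=\widetilde V_U. \tag{4}$$
The first equality follows from Lemma 2(c) in Case I and is clear in Case II. The second is clear in Case I and follows from $S\cap J=\mathfrak m\subseteq\mathfrak mC$ in Case II. In particular, $N_U$ is an MCM $S$-module of rank $n$.

Any homomorphism $\psi\colon N_U\to N_{U'}$ extends to a $K$-linear endomorphism of $K^n$. By (4), its matrix has entries in $C$, so it preserves $B^n$ and maps $\widetilde V_U$ into $\widetilde V_{U'}$. Its reduction modulo $J$ is therefore a matrix $\varphi\in M_n(D)$ that maps $V_U$ into $V_{U'}$.

If $\psi$ is an isomorphism, then $\varphi$ is invertible. So Lemma 2(a) gives
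$$N_U\cong N_{U'}\ \Longrightarrow\ (U':U)\ne0. \tag{5}$$

If $\psi$ is an idempotent endomorphism of $N_U$, then $\varphi$ is $0$ or $1$ by Lemma 2(b). Replacing $\psi$ by $1-\psi$ if necessary, assume $\varphi=0$. Then $\det(1-\psi)\equiv1\pmod J$, so $1-\psi$ is invertible over $K$. Now $\psi(1-\psi)=0$ gives $\psi=0$. Thus $N_U$ is indecomposable.

**Step 3: modules over $R$.** Since $r_i\le n\le\mu(N_U)$, Lemma 1 applies to each $N_U$. This proves part 1.

If $k$ is infinite, Step 1 supplies $|k|$ bricks. By (5), each isomorphism class contains at most two of the modules $N_U$. Lemma 1 therefore gives at least $|k|$ isomorphism classes of indecomposable MCM $R$-modules of rank $(r_1,\dots,r_s)$.

**Step 4: the upper bound.** Let $k$ be infinite. Put $G=\bigoplus_i\overline{R_i}^{\,r_i}$, and choose a nonzerodivisor $x\in R$ with $x\overline R\subseteq R$.

Let $M$ be any MCM module of rank $(r_1,\dots,r_s)$. By (F1), the $\overline R$-submodule $\overline RM$ of $\bigoplus_iM_{P_i}$ is isomorphic to $G$. So $M$ is isomorphic to an $R$-module between $xG$ and $G$. The module $G/xG$ has finite length, so it has at most $|k|$ elements. Its submodules are finitely generated, so there are at most $|k|$ of them. This proves part 2. ∎

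## 6. A wider range of ranks

Lemma 1 needs only $r_i\le\mu(N_U)$. Counting generators therefore strengthens the theorem.

**Corollary.** *Suppose $R_1$ has infinite CM type, and let $d=\mu(\overline{R_1})$. Both conclusions of the theorem hold whenever $r_1\ge1$ and*
$$0\le r_i\le\max\{2,\,d-2\}\cdot r_1\qquad(2\le i\le s).$$

*Proof.* We have $\mu(N_U)\ge\dim\big(N_U/(\mathfrak mC)^n\big)$. In Case II, the latter space contains $V_U$, of dimension $n$, with quotient $k^n$. So $\mu(N_U)\ge2n$.

In Case I, that space is $V_U$, so it suffices to use bricks of dimension $d-2$. Each local factor of the principal ideal algebra $D$ has a unique minimal nonzero ideal. Choose a linear form $\ell\colon D\to k$ that is nonzero on each of these ideals. Its kernel contains no nonzero ideal, so the bilinear form $\ell(xy)$ is nondegenerate. Orthogonal complements for this form satisfy
$$(U^\perp:U'^\perp)=(U':U).$$
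Hence the complements of the planes in Lemma 3 are bricks of dimension $d-2$ satisfying (1). Step 2 applies to them and gives $\mu(N_{U^\perp})\ge(d-2)n$. By (5) and the displayed equality, each isomorphism class again contains at most two of these modules.

In both cases, Steps 3 and 4 now apply to the larger range. ∎
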